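\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{subsec}[lemma]{}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\PGU}{\mathbf{PGU}}
\newcommand{\tA}{\mathbf{A}}
\newcommand{\tB}{\mathbf{B}}
\newcommand{\tG}{\mathbf{G}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
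\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ob}{\bar\omega}

\title[Real Cayley groups and a sign]{Real Cayley groups of rank at most 2\\ and the sign of a permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G20, 20G15, 14E05}
\keywords{Cayley group, Cayley map, equivariant birational invariant, real algebraic surface, fixed point}

\begin{document}

\begin{abstract}
Borovoi and Dolgachev determined which connected reductive real groups of absolute rank at most 2 are equivariantly birational to their Lie algebras. We give a short proof of their theorem. Instead of the classification of elementary links, it uses the sign of one permutation of the fixed components of an automorphism of order 3.
\end{abstract}

\maketitle

\section{Introduction}

A connected linear algebraic group $G$ over a field $K$ acts on itself by conjugation and on its Lie algebra $\lie$ by the adjoint representation. Lemire, Popov and Reichstein asked when these two actions are birationally the same.

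\begin{definition}[\cite{LPR}]
A $G$-equivariant birational map $G\dashrightarrow\lie$ defined over $K$ is a \emph{Cayley map}. If there is one, the $K$-group $G$ is said to be \emph{Cayley}.
\end{definition}

The simple Cayley groups over $\C$ are listed in \cite{LPR}. In rank 2 the delicate cases are $\SL_3$, which is Cayley by a theorem of Popov (see \cite[Appendix]{LPR}), and $\tG_2$, which is not, by a theorem of Iskovskikh \cite{Isk2}.

Over $\R$ there are six simple groups of type $\tA_2$: the simply connected groups $\SL_{3,\R}$, $\SU_3$, $\SU(2,1)$, and their adjoint quotients $\PGL_{3,\R}$, $\PGU_3$, $\PGU(2,1)$. Our purpose is to reprove the main theorem of Borovoi's paper \cite{B} and its appendix by Dolgachev.

\begin{theorem}[\cite{B}]\label{thm:main}
A connected reductive $\R$-group of absolute rank at most $2$ fails to be Cayley exactly when it is simple of type $\tG_2$ or is isomorphic to one of $\SL_{3,\R}$, $\PGU_3$, $\PGU(2,1)$.
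\end{theorem}

The difficulty is to show that the listed groups are not Cayley. In \cite{B} this rests on an equivariant version of Iskovskikh's classification of elementary links \cite{Isk1}. The possible chains of links are examined separately for $\SL_{3,\R}$ and for $\PGU_3$, and type $\tG_2$ is quoted from \cite{Isk2}. Links are also the tool used for linearization questions on real del Pezzo surfaces in \cite{Y}.

We treat all these groups by one parity argument. In the Weyl group take an element $\sigma$ of order 3 and a reflection $s$, and let $\tau$ be $s$ composed with complex conjugation. On the natural compactifications of the maximal torus and of its Lie algebra, $\sigma$ has three fixed points each. The involution $\tau$ permutes the first triple by a transposition and the second triple trivially. A single blow-up computation shows that this sign, suitably defined, is a birational invariant. The only result from birational geometry that we need is that birational maps of surfaces factor into blow-ups and blow-downs.

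The method of following tangent eigenvalues at fixed points through blow-ups is that of Kontsevich, Pestun and Tschinkel \cite{KPT}. Hassett, Kresch and Tschinkel \cite[\S\,7.6]{HKT} used equivariant Burnside groups to reprove Iskovskikh's theorem without links. Closest to our argument is the version of that proof by Tschinkel, Yang and Zhang \cite[\S\,6.5]{TYZ}, where the obstruction is a 2-torsion class attached to the subgroup of order 3 in $\Sym_3\times\Z/2\Z$. These proofs work over an algebraically closed field, where $\SL_3$ is Cayley. What we add is a sign that detects the real structure, with a direct proof of its invariance.

The remaining steps use known ideas, and we prove them in full. The passage to a maximal torus is \cite[Corollary 6.5]{BKLR}; see also \cite[\S\,3.1]{LPR}. Signed permutation lattices give Cayley maps as in \cite[Theorem 1.27]{LPR}, and this replaces the case analysis outside types $\tA_2$ and $\tG_2$. For $\SU_3$ we project a quadric from a fixed point, as is done in \cite[\S\,9.1]{LPR} and \cite{B}, but we reach the quadric by one substitution.

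Section \ref{sec:prelim} contains the passage to a torus. Section \ref{sec:easy} settles the easy cases and reduces Theorem \ref{thm:main} to two statements. The first, on $\SU_3$, is proved in Section \ref{sec:su}. The sign is constructed in Section \ref{sec:sign}, and it gives the second statement in Section \ref{sec:not}.

\section{Preliminary remarks}\label{sec:prelim}

\begin{subsec}\label{notation}
We regard a real variety as a complex variety together with its complex conjugation $c$. A rational map is defined over $\R$ if and only if it commutes with $c$. We put $\omega=e^{2\pi i/3}$.

Let $G$ be a connected reductive $\R$-group. Choose a maximal torus $T$ defined over $\R$, with Lie algebra $\lt$, cocharacter lattice $\Lambda$, normalizer $N$ and Weyl group $W=N/T$, all taken over $\C$. Then $T=\Lambda\otimes\C^\times$ and $\lt=\Lambda\otimes\C$. On both of them
\[
c(\lambda\otimes z)=\theta\lambda\otimes\bar z,
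\]
where $\theta\in\Aut(\Lambda)$ satisfies $\theta^2=1$ and permutes the coroots. In particular, $\theta$ normalizes $W$.
\end{subsec}

\begin{lemma}\label{lem:torus}
The $\R$-group $G$ is Cayley if and only if some birational map $f\colon T\dashrightarrow\lt$ commutes with $W$ and with $c$.
\end{lemma}

\begin{proof}
Suppose that $G$ has a Cayley map. Let $U\subset G$ and $V\subset\lie$ be the largest open sets between which it is an isomorphism. They are stable under $G$ and $c$. The conjugates of $T$ are dense in $G$, so $U$ meets $T$. The fixed loci of $T$ in $G$ and in $\lie$ are $T$ and $\lt$. Hence the Cayley map restricts to an isomorphism $U\cap T\to V\cap\lt$, and this commutes with $N$ and $c$.

Conversely, let $f$ be given. For $S=T$ or $S=\lt$, let $W$ act on the affine variety $G/T\times S$ by $n\cdot(gT,x)=(gn^{-1}T,\Ad(n)x)$, where $\Ad$ denotes either of the two actions of $G$. The formula $(gT,x)\mapsto\Ad(g)x$ defines dominant morphisms
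\[
(G/T\times T)/W\longrightarrow G,\qquad (G/T\times\lt)/W\longrightarrow\lie
\]
that commute with $G$ and $c$. For $x$ in a dense open subset of $S$, the identity component of the centralizer of $x$ is $T$. An element of $G$ that carries one such $x$ to another lies in $N$. So both morphisms are generically injective, hence birational. The map $\mathrm{id}\times f$ induces a birational map between their sources that commutes with $G$ and $c$, and therefore a Cayley map.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, easy cases}\label{sec:easy}

\begin{lemma}\label{lem:lattice}
Let $\Lambda$ be a lattice of rank at most $2$ and let $\Delta\subset\Aut(\Lambda)$ be a finite $2$-group. Then $\Lambda$ has a basis that $\Delta$ permutes up to signs.
\end{lemma}

\begin{proof}
If $\Delta\subset\{\pm1\}$, any basis will do. Otherwise $\Lambda$ has rank 2, and we fix a $\Delta$-invariant Euclidean metric. A rotation in $\Delta$ has integral trace, so its order is 1, 2 or 4.

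If $\rho\in\Delta$ has order 4, then $\Lambda$ is free of rank one over $\Z[\rho]\simeq\Z[i]$. For a generator $u$, the shortest nonzero vectors of $\Lambda$ are $\pm u,\pm\rho u$. We take the basis $u,\rho u$.

In the remaining case $\Delta\subset\{\pm1,\pm r\}$ for a reflection $r$. Let $u,v$ be primitive vectors with $ru=u$ and $rv=-v$. For $\lambda\in\Lambda$ we have $2\lambda=(\lambda+r\lambda)+(\lambda-r\lambda)\in\Z u+\Z v$. Since $u/2$ and $v/2$ are not in $\Lambda$, either $u,v$ or $(u+v)/2,(u-v)/2$ is a basis of $\Lambda$. Each of these pairs is permuted up to signs.
\end{proof}

\begin{proposition}\label{prop:easy}
Let $G$ be a connected reductive $\R$-group of absolute rank at most $2$, not of type $\tA_2$ or $\tG_2$. Then $G$ is Cayley.
\end{proposition}

\begin{proof}
The root system is empty or of type $\tA_1$, $\tA_1\times\tA_1$ or $\tB_2$. Thus $W$ is a 2-group, and so is $\Delta=W\cup W\theta$. Use the basis of Lemma \ref{lem:lattice} to put coordinates on $T$ and $\lt$. An element of $\Delta$ acts on $T$ by permuting the coordinates and inverting some of them. It acts on $\lt$ by the same permutation, with a change of sign for each inversion. Therefore the birational map
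\[
T\dashrightarrow\lt,\qquad (x_j)\mapsto\Bigl(\frac{x_j-1}{x_j+1}\Bigr),
\]
commutes with $\Delta$. It also commutes with coordinatewise conjugation, hence with $c$. Apply Lemma \ref{lem:torus}.
\end{proof}

\begin{example}[{\cite[Example 1.11]{LPR}}]\label{ex:pgl}
Identify the Lie algebra of $\PGL_{3,\R}$ with the traceless matrices. Then $[g]\mapsto 3g/\tr(g)-I$ is a Cayley map, with inverse $a\mapsto[a+I]$.
\end{example}

\begin{subsec}
\emph{Proof of Theorem \ref{thm:main}, given Theorems \ref{thm:su} and \ref{thm:not}.}
By Proposition \ref{prop:easy}, only type $\tG_2$ and the six groups of type $\tA_2$ remain. Example \ref{ex:pgl} and Theorem \ref{thm:su} show that $\PGL_{3,\R}$, $\SU_3$ and $\SU(2,1)$ are Cayley. Theorem \ref{thm:not} shows that the others are not. \qed
\end{subsec}

\section{The groups $\SU_3$ and $\SU(2,1)$}\label{sec:su}

\begin{theorem}\label{thm:su}
Both $\SU_3$ and $\SU(2,1)$ admit Cayley maps over $\R$.
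\end{theorem}

\begin{proof}
Take the Hermitian form $\diag(1,1,\pm1)$ and the diagonal torus
\begin{equation}\label{eq:T}
T=\{x\in(\C^\times)^3\mid x_1x_2x_3=1\},\qquad
\lt=\{a\in\C^3\mid a_1+a_2+a_3=0\}.
\end{equation}
For either group, $W=\Sym_3$ permutes the coordinates, $c(x)=\bar x^{-1}$ and $c(a)=-\bar a$. Make the fractional linear substitution
\[
x_j=\frac{y_j+\omega}{y_j+\ob}\qquad(j=1,2,3).
\]
It commutes with $\Sym_3$ and turns $c$ into $y\mapsto\bar y$. Let $e_1,e_2$ be the first two elementary symmetric polynomials. Since
\[
\prod_j(y_j+\omega)-\prod_j(y_j+\ob)=(\omega-\ob)\bigl(e_2(y)-e_1(y)\bigr),
\]
the substitution identifies $T$ birationally with the irreducible quadric $e_2(y)=e_1(y)$. Projection from the origin, $y\mapsto u=y/e_1(y)$, maps this quadric birationally onto the plane $e_1(u)=1$, with inverse $u\mapsto u/e_2(u)$. It commutes with $\Sym_3$ and with coordinatewise conjugation. Finally, $a_j=i\,(u_j-\tfrac13)$ identifies this plane with $\lt$, commutes with $\Sym_3$, and turns $u\mapsto\bar u$ into $a\mapsto-\bar a$. Apply Lemma \ref{lem:torus}.
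\end{proof}

\section{A sign for real $\Sym_3$-surfaces}\label{sec:sign}

\begin{subsec}\label{types}
By a \emph{real $\Sym_3$-surface} we mean a smooth irreducible complex projective surface $X$ with a faithful action of $\Sym_3$ and an antiholomorphic involution $c$ that commutes with this action. Fix a 3-cycle $\sigma$ and a transposition $s$ in $\Sym_3$, and put $\tau=sc$. Then
\[
s\sigma s^{-1}=\tau\sigma\tau^{-1}=\sigma^{-1},\qquad s\tau=\tau s .
\]
In particular, $s$ and $\tau$ preserve the fixed locus $X^\sigma$.

Near a fixed point, $\sigma$ is diagonal in suitable analytic coordinates. So $X^\sigma$ is a finite disjoint union of points and smooth curves. The \emph{type} of $p\in X^\sigma$ is the unordered pair of eigenvalues of $d\sigma$ on $T_pX$. It is constant on each component of $X^\sigma$. An isolated point has type $(\omega,\ob)$ or $(\zeta,\zeta)$, and a curve has type $(\zeta,1)$, where $\zeta\in\{\omega,\ob\}$.

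Let $v\in T_pX$ satisfy $d\sigma(v)=\alpha v$, so that $d\sigma^{-1}(v)=\bar\alpha v$. As $ds$ is linear and $d\tau$ is antilinear, we get
\begin{equation}\label{eq:eigen}
d\sigma\bigl(ds(v)\bigr)=\bar\alpha\,ds(v),\qquad
d\sigma\bigl(d\tau(v)\bigr)=\alpha\,d\tau(v).
\end{equation}
Thus \emph{$s$ replaces each type by its complex conjugate, while $\tau$ preserves types.}
\end{subsec}

\begin{definition}
Let $M(X)$ be the set of components of $X^\sigma$ whose type contains $\omega$. We write $\ve(X)=\pm1$ for the sign of the permutation of $M(X)$ induced by $\tau$.
\end{definition}

\begin{proposition}\label{prop:sign}
If $f\colon X\dashrightarrow Y$ is a birational map of real $\Sym_3$-surfaces that commutes with $\Sym_3$ and $c$, then $\ve(X)=\ve(Y)$.
\end{proposition}

\begin{proof}
It suffices to compare $X$ with its blow-up at a finite set stable under $\Sym_3$ and $c$. To see this, we recall the usual factorization of $f$. Blowing up the points where $f$ is undefined, and repeating, gives after finitely many steps a birational morphism $g$ to $Y$ \cite[Theorem II.7 and its proof]{Bea}. If $g$ is not an isomorphism, it factors through the blow-up of $Y$ at the points where $g^{-1}$ is undefined \cite[Proposition II.8]{Bea}. Repeating this makes $g$ an isomorphism, since the Picard number of the target rises at each step. Every centre used is the indeterminacy set of an equivariant map, so it is stable under $\Sym_3$ and $c$.

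So let $\pi\colon X'\to X$ be the blow-up of a finite stable set $Z$. Fixed points of $\sigma$ in $X'$ lie over fixed points in $X$. Suppose that $p\in Z\cap X^\sigma$ and that $\sigma(x,y)=(\alpha x,\beta y)$ in coordinates centred at $p$. In the two charts $(x,y/x)$ and $(x/y,y)$ of the blow-up, $\sigma$ is diagonal with eigenvalues $(\alpha,\beta/\alpha)$ and $(\alpha/\beta,\beta)$. This gives the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
\text{type of }p&\text{fixed points of $\sigma$ in }\pi^{-1}(p)\\ \hline
(\zeta,\zeta)&\text{the whole curve, of type }(\zeta,1)\\
(\omega,\ob)&\text{two isolated points, of types $(\omega,\omega)$ and $(\ob,\ob)$}\\
(\zeta,1)&\text{one point on the strict transform of the fixed curve,}\\[-3pt]
&\text{and one isolated point of type }(\omega,\ob)
\end{array}
\]
Let $Z_\zeta$ be the set of points of $Z$ of type $(\zeta,1)$. By the table, $F\mapsto\pi(F)$ is a bijection
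\[
M(X')\longrightarrow M(X)\sqcup Z_\omega\sqcup Z_{\ob},
\]
and it commutes with $\tau$. By \S\,\ref{types}, the map $s$ is a bijection $Z_\omega\to Z_{\ob}$ that commutes with $\tau$. Hence $\tau$ has the same sign on $Z_\omega$ as on $Z_{\ob}$. These two signs cancel, and $\ve(X')=\ve(X)$.
\end{proof}

\section{The groups $\SL_3$, $\PGU_3$ and $\tG_2$}\label{sec:not}

\begin{theorem}\label{thm:not}
None of $\SL_{3,\R}$, $\PGU_3$, $\PGU(2,1)$ is Cayley, and neither is any $\R$-group of type $\tG_2$.
\end{theorem}

\begin{proof}
Let $T$ and $\lt$ be as in \eqref{eq:T}. For $\SL_{3,\R}$, the torus $T$ is the diagonal torus, and
\[
s(x)=(x_2,x_1,x_3),\qquad c(x)=\bar x .
\]
For $\PGU_3$ and $\PGU(2,1)$, the diagonal torus is $(\C^\times)^3/\C^\times$, with $W=\Sym_3$ permuting the coordinates and $c[z]=[\bar z^{-1}]$. We identify it with $T$ by $[z]\mapsto(z_2/z_3,\,z_3/z_1,\,z_1/z_2)$. Then
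\[
s(x)=(x_2^{-1},x_1^{-1},x_3^{-1}),\qquad c(x)=\bar x^{-1}.
\]
In all three cases, therefore,
\[
\sigma(x)=(x_2,x_3,x_1),\qquad \tau(x)=(\bar x_2,\bar x_1,\bar x_3).
\]

Let $X$ be the closure of $T$ in $(\PP^1)^3$. With $x_j=u_j/v_j$, it is the smooth surface $u_1u_2u_3=v_1v_2v_3$. The formulas above make it a real $\Sym_3$-surface. The fixed points of $\sigma$ on $X$ are
\[
(1,1,1),\qquad(\omega,\omega,\omega),\qquad(\ob,\ob,\ob).
\]
They lie in $T$, and translation by any of them commutes with $\sigma$. So at each of them the eigenvalues are those of $\sigma$ on $\lt$, namely $\omega$ and $\ob$. Thus $M(X)$ consists of these three points. The involution $\tau$ fixes the first and exchanges the other two, so
\[
\ve(X)=-1.
\]

Let $Y=\PP(\lt\oplus\C)$ be the projective completion of $\lt$, also a real $\Sym_3$-surface. On $\lt\oplus\C$ the eigenvalues of $\sigma$ are $\omega,\ob,1$, so $Y^\sigma$ consists of the three eigenlines. Since $\tau$ is antilinear and inverts $\sigma$, it preserves each eigenline, as in \eqref{eq:eigen}. So
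\[
\ve(Y)=+1.
\]
By Proposition \ref{prop:sign}, no birational map $T\dashrightarrow\lt$ commutes with $\Sym_3$ and $c$. By Lemma \ref{lem:torus}, the three groups are not Cayley.

Finally, let $G$ be of type $\tG_2$. Then $\Lambda=\{\lambda\in\Z^3\mid\sum\lambda_j=0\}$, so the maximal torus is again $T$. The Weyl group $W=\Sym_3\times\{\pm1\}$ is the full automorphism group of the root system, so it contains $\theta$. A birational map $T\dashrightarrow\lt$ that commutes with $W$ and $c$ would commute with the permutations of the coordinates and with $\theta c$, which is coordinatewise conjugation. We have just excluded such a map in the case of $\SL_{3,\R}$. By Lemma \ref{lem:torus}, $G$ is not Cayley.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:sign} also applies, without a real structure, when $\tau$ is a holomorphic involution commuting with $\Sym_3$, since such a $\tau$ preserves types. For $\tau=-1$ in the Weyl group of $\tG_2$ we again find $\ve(X)=-1$ and $\ve(Y)=+1$. This recovers Iskovskikh's theorem that $\tG_2$ is not Cayley over $\C$, which is the case treated in \cite{HKT} and \cite{TYZ}.
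\end{remark}

\end{document}
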